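\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{refthm}{Theorem}
\renewcommand{\therefthm}{\Alph{refthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Pointwise Differentiability of the Fourier Transform\\ on a Curved Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the Fourier transform of $f\in L^p(\R^n)$ has an $H^\ell$ trace on a graph $\Sigma$ with non-vanishing Gaussian curvature. Goldberg and Lau proved norm estimates for its transverse fractional derivatives. We show that these derivatives exist pointwise almost everywhere on $\Sigma$, with maximal inequalities, throughout the sharp range of the $L^2$ estimate apart from one endpoint at $p=1$. The first derivative exists in the $L^{p'}$ sense, and $p'$ is the best exponent in the maximal inequality. In particular, if $n\ge6$ and $f\in L^1$ has a trace in $H^{(n-1)/(n-3)}$, then $\partial\widehat f/\partial\xi_n$ exists classically at almost every point of $\Sigma$. This is false for the paraboloid when $n\le4$. The method also gives the full conjectured range of the $H^{-s}$ estimates for fractional derivatives, and a variation-norm strengthening of them.
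\end{abstract}
2020 Mathematics Subject Classification. 42B10; 42B25.

\section{Introduction}
\subsection{Derivative restriction problem}
Let $n\geq 2$, and let $\Sigma$ be the graph of a smooth function $h$ with invertible Hessian on an open set $U\subset\R^{n-1}$. Fix a nonzero $\phi\in C_c^\infty(U)$ and write
\[
\cR f(\xi)=\phi(\xi)\widehat f(\xi,h(\xi)),\qquad \kappa_p=\frac{n+1}p-\frac{n+3}2,\qquad \sigma_p=\frac np-\frac{n+1}2 .
\]
Throughout, $1\le p\le2$. By the Tomas--Stein theorem (see \cite{S}), $\cR$ extends to a bounded map from $L^p(\R^n)$ to $L^2(\R^{n-1})$ when $\kappa_p\ge0$. Cho, Guo, and Lee \cite{CGL} obtained traces in negative Sobolev spaces for larger $p$.

Goldberg and Stolyarov \cite{GS} studied traces of the derivatives of $\widehat f$. A derivative of order $k$ can be controlled in $H^{-s}$ by $\|f\|_p$ alone only when $s\ge k$. They discovered that smoothness of $\cR f$ makes smaller values of $s$ possible. For a derivative of real order $\beta$, and $\ell\geq0$, the inequality in question is
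\begin{equation}\label{HDR}
\|\cR(|x_n|^\beta f)\|_{H^{-s}}\lesssim\|f\|_{p,\ell}:=\|f\|_{L^p(\R^n)}+\|\cR f\|_{H^\ell},\qquad 0\le s<\beta .
\end{equation}
The function on the left is a constant multiple of the trace of $\phi(-\Delta_{\xi_n})^{\beta/2}\widehat f$. For derivatives of integer order, \cite{GS} found the necessary conditions
\begin{equation}\label{N}
\beta\le s+1,\qquad 2\beta-s\le\kappa_p,\qquad \ell\ge\tilde\ell:=\frac{\kappa_p(\beta-s)}{\kappa_p-\beta},
\end{equation}
and proved their sufficiency in some cases. The closest result to ours is due to Goldberg and Lau.

\begin{refthm}[{\cite[Theorems 1 and 2]{GL}}]\label{GLthm}
Assume $0\le s<\beta$ and \eqref{N}. For $p>1$, inequality \eqref{HDR} holds if $\tilde\ell\le2$, which is automatic when $s=0$, or if $2<\tilde\ell=\kappa_p<\frac{2\kappa_p}{2\kappa_p-\sigma_p}$. It also holds for $2<\tilde\ell<\min(\kappa_p,\frac{2\kappa_p}{2\kappa_p-\sigma_p})$ under the stronger assumption $\ell\ge2+\kappa_p(\tilde\ell-2)/\tilde\ell$. For $p=1$ it holds if $\tilde\ell\le2$ and $\ell>\tilde\ell$.
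\end{refthm}

Such estimates define the derivative as a limit in norm. They do not show that $\widehat f$ is differentiable at any particular point.
\begin{description}
\item[Question] When the derivative has a trace in $L^2$, do the difference quotients of $\widehat f$ converge at almost every point of $\Sigma$?
\end{description}

The analogous question for the trace of $\widehat f$ itself was raised by M\"uller, Ricci, and Wright \cite{MRW}; see also \cite{V,Ra}. Kova\v c \cite{K} deduced maximal and variational restriction estimates from ordinary ones by the method of Christ and Kiselev \cite{CK}. That method applies the ordinary estimate to pieces of $f$. It cannot be applied directly to \eqref{HDR}, because the smoothness of $\cR f$ may result from cancellation between the pieces.

\subsection{Results and outline}
Define the transverse increment, its truncated hypersingular integral, and its maximal function by
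\begin{gather*}
Df(\xi,\eta)=\phi(\xi)\widehat f(\xi,h(\xi)+\eta)-\cR f(\xi),\qquad
P_\eps f(\xi)=\int_{|\eta|>\eps}\frac{Df(\xi,\eta)}{|\eta|^{1+\beta}}\,d\eta,\\
M_{\beta,u}f(\xi)=\sup_{0<\rho\le1/2}\rho^{-\beta}\Big(\fint_{-\rho}^{\rho}|Df(\xi,\eta)|^u\,d\eta\Big)^{1/u}.
\end{gather*}
The mean is a supremum when $u=\infty$. For Schwartz functions, $\lim_{\eps\to0}P_\eps f$ is a constant multiple of $\cR(|x_n|^\beta f)$. Our main theorem answers the question.

\begin{theorem}\label{pointwise}
Let $0<\beta\le1$, $2\beta\le\kappa_p$, and $\ell\ge\frac{\kappa_p\beta}{\kappa_p-\beta}$. If $p=1$, assume $2\beta<\kappa_1$. Let $2\le u\le p'$ satisfy $\frac12-\frac1u<\beta$. The following hold for every $f\in L^p(\R^n)$ with $\cR f\in H^\ell$.
\begin{enumerate}
\item We have
\begin{equation}\label{max}
\|M_{\beta,u}f\|_{L^2}\lesssim\|f\|_{p,\ell}.
\end{equation}
\item There is $\Gamma\in L^2(\R^{n-1})$, which we take to be zero if $\beta<1$, such that for almost every $\xi$
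\[
\Big(\fint_{-\rho}^\rho|Df(\xi,\eta)-\eta\Gamma(\xi)|^u\,d\eta\Big)^{1/u}=o(\rho^\beta)\qquad\text{as }\rho\to0.
\]
\item $P_\eps f$ converges almost everywhere as $\eps\to0$, and $\big\|\sup_{0<\eps\le1/4}|P_\eps f|\big\|_{L^2}\lesssim\|f\|_{p,\ell}$.
\end{enumerate}
\end{theorem}

The choice $u=2$ is always allowed, and $u=p'$ is allowed whenever $\beta>\frac1p-\frac12$.

\begin{corollary}\label{coro}
Let $n\ge6$, $1\le p\le\frac{2n+2}{n+7}$, $\ell\ge\frac{\kappa_p}{\kappa_p-1}$, and $\|f\|_{p,\ell}<\infty$. At almost every point $\zeta=(\xi,h(\xi))$ with $\phi(\xi)\ne0$, there is an affine function $A$ with $\fint_{B(\zeta,\rho)}|\widehat f-A|^2=o(\rho^2)$. If $p=1$, then $\partial\widehat f/\partial\xi_n$ also exists in the classical sense at almost every such point.
\end{corollary}

The second theorem concerns all $s$. Put
\begin{equation}\label{G}
G(t)=\begin{cases}\cR(1_{\{x_n>t\}}f),&t>0,\\-\cR(1_{\{x_n<t\}}f),&t<0,\end{cases}
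\qquad X_w(t)=\int_0^tw(y)|y|^{\beta-1}\Lambda^{-s}G(y)\,dy ,
\end{equation}
where $\Lambda^{-s}:H^{-s}\to L^2$ is the Bessel potential. Up to a constant and the factor $\Lambda^{-s}$, the $X_w(t)$ are truncations of the function $\phi S_{|y|^{\beta-1}w}f$ of \cite{GL}. The choice $w=\sgn$ corresponds to the derivative in \eqref{HDR}. Let $\|X\|_{V^r}$ be the supremum of $(\sum_i|X(t_{i+1})-X(t_i)|^r)^{1/r}$ over finite increasing sequences $(t_i)$. It is computed separately at each $\xi$.

\begin{theorem}\label{range}
Let $0\le s<\beta$. Inequality \eqref{HDR} holds for all Schwartz functions if and only if \eqref{N} holds. In that case, unless $p=1$ and $2\beta-s=\kappa_1$, there is $r<2$ such that
\[
\big\|\,\|X_w\|_{V^r}\big\|_{L^2}\lesssim\|w\|_\infty\|f\|_{p,\ell}\qquad\text{for all }f\in L^p(\R^n),\ w\in L^\infty(\R).
\]
\end{theorem}

The next theorem shows the extent to which Theorem \ref{pointwise} is sharp.

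\begin{theorem}\label{sharp}
Let $0<\beta\le1$ and $1\le u\le\infty$.
\begin{enumerate}
\item If \eqref{max} holds for Schwartz functions, then $2\beta\le\kappa_p$, $\ell\ge\frac{\kappa_p\beta}{\kappa_p-\beta}$, and $u\le p'$. If $u=p'$, then also $\ell\ge\frac1p-\frac12$.
\item If the Hessian of $h$ is definite, then \eqref{max} fails for $p=1$, $2\beta=\kappa_1$, $u=\infty$, and every $\ell$.
\item Let $h(\xi)=|\xi|^2$, $p<2$, and $2\beta>\kappa_p+2/p'$. There is $f\in L^p(\R^n)$ such that $\widehat f$ is continuous, vanishes on the paraboloid, and satisfies
\[
\limsup_{\rho\to0}\rho^{-\beta}\fint_{-\rho}^\rho|\widehat f(\xi,|\xi|^2+\eta)|\,d\eta=\infty\qquad\text{for every }\xi\in[-1,1]^{n-1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark} We list what is settled and what is not.
\begin{itemize}
\item Theorem \ref{range} includes all the cases of \eqref{HDR} left open in Theorem \ref{GLthm}, among them $p=1$, $\ell=\tilde\ell$.
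\item For $p>1$ and $\beta>\frac1p-\frac12$, and hence for the first derivative, the range of \eqref{max} is determined completely. For smaller $\beta$ the exponent $u=p'$ can fail, and we do not know the best $u$.
\item For $f\in L^1$ with a smooth trace, the classical derivative $\partial\widehat f/\partial\xi_n$ exists almost everywhere if $n\ge6$, and need not exist anywhere on a piece of the paraboloid if $n\le4$. For $n=5$ the maximal inequality fails on the paraboloid, but we have not decided almost everywhere existence. For $p>1$ we have not decided it when $\kappa_p<2\beta\le\kappa_p+2/p'$, where no $L^2$ estimate is possible.
\item The $L^2$ mean in Corollary \ref{coro} cannot be replaced by a supremum over the ball; see Section \ref{thin}.
\end{itemize}
\end{remark}

All the positive results come from one estimate, which substitutes for the missing bounds on pieces of $f$. Let $\cI_1$ consist of the concentric dilates $7J$ of the dyadic intervals $J\subset\R$ with $|J|\ge1$. Let $\cI_2$ consist of the intervals $[-4T,4T]$, $T=1,2,4,\dots$, and put $\cI=\cI_1\cup\cI_2$. We write $\osc_IW=\sup_{t,t'\in I}|W(t)-W(t')|$.

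\begin{theorem}\label{dom}
Assume $0\le s<\beta$, \eqref{N}, and $\|f\|_{p,\ell}\le1$. There are numbers $c_I>0$ with $\sum_{\cI}c_I^2\lesssim1$ such that every bounded continuous $W=W(x_n)$ with $W(0)=0$ satisfies
\begin{equation}\label{domeq}
\|\cR(Wf)\|_{H^{-s}}^2\le\sum_{I\in\cI}c_I^2\Big(\frac{\osc_IW}{|I|^{\beta-s}\sup_{t\in I}|t|^s}\Big)^2 .
\end{equation}
Unless $p=1$ and $2\beta-s=\kappa_1$, they also satisfy, for some $r\in[p,2)$ independent of $f$,
\begin{equation}\label{coef}
[c]:=\|c\|_{\ell^p(\cI_1)}+\|c\|_{\ell^r(\cI_2)}\lesssim1 .
\end{equation}
\end{theorem}

The coefficients depend on $f$ but not on $W$. Their summability to a power below $2$ yields pointwise convergence, and the exact power $p$ on $\cI_1$ yields the exponent $u=p'$.

Section \ref{blocks} contains kernel estimates and a chaining lemma. Theorem \ref{dom} and the positive part of Theorem \ref{range} are proved in Section \ref{domproof}. Theorem \ref{pointwise} and its corollary are proved in Section \ref{ptproof}. The counterexamples are in Section \ref{examples}.

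\section{Definitions and building blocks}\label{blocks}
\subsection{Notations}
We write $x=(x',t)$, $e(y)=e^{2\pi iy}$, and
\[
d=n-1,\qquad q=p',\qquad\kappa=\kappa_p,\qquad a=d\big(\tfrac1p-\tfrac12\big)=\kappa+\tfrac2q .
\]
Constants may depend on $h$, $\phi$, and the exponents. After changing $h$ outside a neighborhood of $\supp\phi$, we may assume $h\in C_c^\infty(\R^d)$. Until Section \ref{examples}, the letters $L,T,H$ denote elements of $\{1,2,4,\dots\}$, and \eqref{N} is assumed. In particular $0\le s<\beta<\kappa\le a$ and $p<2$.

Define
\[
E_t\varphi=\phi\, e(-th)\,\widehat\varphi,\qquad g(t)=E_t[f(\cdot,t)],\qquad F(t)=\|f(\cdot,t)\|_{L^p(\R^d)} .
\]
By Hausdorff--Young, $\|g(t)\|_2\lesssim F(t)$. By Minkowski's inequality, $g(\cdot,\xi)\in L^p(\R)$ for almost every $\xi$. Its Fourier transform is $\eta\mapsto\phi(\xi)\widehat f(\xi,h(\xi)+\eta)$. For bounded $W$, the Tomas--Stein theorem gives $\cR(Wf)=\lim_{N\to\infty}\int_{-N}^NWg\,dt$ in $L^2$.

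The function $G$ of \eqref{G} belongs to $L^\infty(\R;L^2)$. It satisfies $G'=-g$ away from $0$ and has the jump $\cR f$ at $0$. By Fubini's theorem,
\begin{equation}\label{parts}
\cR\big((W-W(0))f\big)=\int W'(t)G(t)\,dt
\end{equation}
whenever $W$ is absolutely continuous and $W'$ has compact support.

For a bounded function $m$ on $\R^d$, set $\lan v_1,v_2\ran_m=\int m\,\widehat{v_1}\,\overline{\widehat{v_2}}\,dz$. The $H^{-s}$ inner product corresponds to $m=\lan z\ran^{-2s}=(1+|z|^2)^{-s}$. A \emph{bump of scale} $R\ge1$ is a function $\chi(z/R)$, with $\chi$ in a fixed bounded subset of $C_c^\infty(\R^d)$. The constant $1$ counts as a bump of scale $\infty$.

\subsection{Kernel estimates}
We use the standard stationary phase bound
\begin{equation}\label{disp}
\Big|\int e(x'\cdot\xi+\lambda\tilde h(\xi))A(\xi)\,d\xi\Big|\lesssim(1+|\lambda|)^{-d/2}\|A\|_{C^K}.
\end{equation}
Here $K$ is large and $\supp A\subset\supp\phi$. The bound is uniform in $x'$ and in $\tilde h$ close to $h$ in $C^K$; see \cite[Chapter VIII]{S}.

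\begin{lemma}\label{kernel}
If $m$ is a bump of scale $R$, then
\[
|\lan E_t\varphi_1,E_{t'}\varphi_2\ran_m|\lesssim\big(1+|t-t'|+|tt'|/R^2\big)^{-a}\|\varphi_1\|_p\|\varphi_2\|_p .
\]
This holds for all $1\le p\le 2$.
\end{lemma}
\begin{proof}
The case $p=2$ is Plancherel's theorem, so by interpolation it suffices to treat $p=1$. We must bound $k=\lan\Phi_{x',t},\Phi_{y',t'}\ran_m$, where $\Phi_{x',t}=\phi\,e(-x'\cdot\xi-th)$. For $R=\infty$ this is \eqref{disp}.

For finite $R$, \eqref{disp} gives $|\widehat{\Phi_{x',t}}|\lesssim|t|^{-d/2}$, and so $|k|\lesssim\min(1,R^d|tt'|^{-d/2})$. This is enough unless $\lambda:=|t-t'|\ge1+|tt'|/R^2$. In that case assume by symmetry that $|t|\le|t'|$, so that $|t|/R\le\lambda^{1/2}$. Write
\[
k=\int\check\chi(\omega)\int\Phi_{x',t}(\xi-\omega/R)\,\overline{\Phi_{y',t'}(\xi)}\,d\xi\,d\omega .
\]
Up to an affine function, the inner phase is $(t'-t)h(\xi)+t[h(\xi)-h(\xi-\omega/R)]$. The last term is $O(\lambda^{1/2}|\omega|)$ in $C^K$. Hence \eqref{disp} bounds the inner integral by $C\lambda^{-d/2}$ when $|\omega|\le c\lambda^{1/2}$. The other $\omega$ contribute $O(\lambda^{-d/2})$ by the decay of $\check\chi$.
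\end{proof}

For dyadic intervals of the same length $L\geq1$, write $J\sim J'$ if their parents are equal or adjacent and, when $L\ge2$, the intervals themselves are neither. The squares $J\times J'$ with $J\sim J'$ partition $\R^2$. On each of them $1+|t-t'|\simeq L$, and $J'\subset7J$. The next lemma adapts the off-diagonal estimates and the level set decomposition of Keel and Tao \cite{KT}.

\begin{lemma}\label{whitney}
There are functions $F_L\ge0$, with $F_L=F$ if $p=1$ and $\sum_L\|F_L\|_p^p\lesssim\|f\|_p^p$ if $p>1$, that have the following property. Let $J\sim J'$ have length $L$ and lie in $\{|t|\ge T/4\}$. If $|V_1|\le1_J$, $|V_2|\le1_{J'}$, and $m$ is a bump of scale $R$, then
\[
|\lan\cR(V_1f),\cR(V_2f)\ran_m|\lesssim(L+T^2/R^2)^{-\kappa}\|F_L\|_{L^p(J)}\|F_L\|_{L^p(J')} .
\]
\end{lemma}
\begin{proof}
For $p=1$ this follows from Lemma \ref{kernel}. Let $p>1$, $\lambda=L+T^2/R^2$, and $\frac1{p_*}=\frac12+\frac1{d+2}$. Consider the form $\lan\cR f_1,\cR f_2\ran_m$ on functions supported in $\R^d\times J$ and $\R^d\times J'$. Its norm on $L^1\times L^1$ is $O(\lambda^{-d/2})$. By Tomas--Stein and Plancherel, its norm is $O(1)$ on each of
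\[
L^{p_*}\times L^1_tL^2_{x'},\qquad L^1_tL^2_{x'}\times L^{p_*},\qquad L^1_tL^2_{x'}\times L^1_tL^2_{x'} .
\]
Fix a small $\delta>0$ and put $\frac1{p_\pm}=\frac1p\pm\delta$. Interpolate these four bounds, in the order given, with weights $\theta_0=\frac2p-1-2\delta$, $\theta_1$, $\theta_2$, and $1-\theta_0-\theta_1-\theta_2$.

If $\theta_i=2\delta(d+2)$, then $f_i$ is measured in $L^{1/(1-d\delta)}_tL^{p_+}_{x'}$. If $\theta_i=0$, it is measured in $L^1_tL^{p_-}_{x'}$. After H\"older's inequality in $t$ we have, with an independent choice of sign for each $i$,
\[
|\lan\cR f_1,\cR f_2\ran_m|\lesssim\lambda^{-a+d\delta}L^{2/q-d\delta}\prod_{i=1}^2L^{\mp d\delta/2}\|f_i\|_{L^p_tL^{p_\pm}_{x'}} .
\]
The factor in front equals $\lambda^{-\kappa}(L/\lambda)^{2/q-d\delta}\le\lambda^{-\kappa}$.

Let $f_t^*$ be the decreasing rearrangement of $|f(\cdot,t)|$. Let $f_L^+$ be the part of $f$ where $|f|>f_t^*(L^{d/2})$, and let $f_L^-=f-f_L^+$. The asserted bound then holds with
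\[
F_L(t):=\sum_\pm L^{\mp d\delta/2}\|f_L^\pm(\cdot,t)\|_{p_\pm}\lesssim\sum_{k\in\Z}2^{-\delta|k-\frac d2\log_2L|}\,2^{k/p}f_t^*(2^k).
\]
By Schur's test, $\sum_LF_L(t)^p\lesssim\sum_k2^kf_t^*(2^k)^p\lesssim F(t)^p$.
\end{proof}

Fix a smooth radial $\chi_0$ with $1_{\{|z|\le1\}}\le\chi_0\le1_{\{|z|\le2\}}$. For real $R\ge1$, let $\lan\cdot,\cdot\ran_-$ and $\lan\cdot,\cdot\ran_+$ correspond to
\[
m_-=\lan z\ran^{-2s}\chi_0(z/R),\qquad m_+=\lan z\ran^{-2s}-m_- .
\]
The first bound below is the kernel estimate of \cite{GS}; see \cite[Proposition 1]{GL}.

\begin{lemma}\label{four}
Uniformly in $R\geq 1$,
\begin{align}
|\lan g(t),g(t')\ran_{H^{-s}}|&\lesssim|tt'|^{-s}(1+|t-t'|)^{s-a}F(t)F(t'),\label{k1}\\
|\lan g(t),g(t')\ran_+|&\lesssim R^{-2s}(1+|t-t'|)^{-a}F(t)F(t').\label{k2}
\end{align}
In the setting of Lemma \ref{whitney},
\begin{equation}\label{k3}
|\lan\cR(V_1f),\cR(V_2f)\ran_+|\lesssim T^{-2s}L^{s-\kappa}\|F_L\|_{L^p(J)}\|F_L\|_{L^p(J')}.
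\end{equation}
If $V$ is bounded and supported in $\{|t|\ge T/2\}$, then
\begin{equation}\label{k4}
\|\cR(Vf)\|_-\lesssim R^{\kappa-s}T^{-\kappa}\|Vf\|_p .
\end{equation}
\end{lemma}
\begin{proof}
Each of $m_\pm$ is a sum of terms $Q^{-2s}m_Q$, where $m_Q$ is a bump of scale $Q\in2^\Z R$. The range is $1\le Q\le R$ for $m_-$ and $Q>R$ for $m_+$. For $s>0$, the first three bounds follow from Lemmas \ref{kernel} and \ref{whitney}, together with $\sum_{Q>R}Q^{-2s}\lesssim R^{-2s}$ and
\[
\sum_QQ^{-2s}(A+B/Q^2)^{-\gamma}\lesssim A^{s-\gamma}B^{-s}\qquad(0<s<\gamma).
\]
For $s=0$ no summation is needed, since $1$ is a bump and $m_+$ is a difference of two bumps.

The $L^{q/2}(\R)$ norm of $(A+|t|)^{-a}$ is $CA^{-\kappa}$. Lemma \ref{kernel} and Young's inequality therefore give
\[
\|\cR(Vf)\|_-^2\lesssim\sum_{Q\le R}Q^{-2s}(Q/T)^{2\kappa}\|Vf\|_p^2 .
\]
This proves \eqref{k4}, because $\kappa>s$.
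\end{proof}

By Young's inequality again, the right side of \eqref{k2} is integrable on $\R^2$. This justifies expanding $\lan\cdot,\cdot\ran_+$ as a double integral for every $f\in L^p$.

\subsection{A chaining lemma}
The following lemma is in the spirit of the variational Christ--Kiselev lemma in \cite[Appendix B]{OSTTW}. We need a version with no loss in the exponent.

\begin{lemma}\label{chain}
Let $1\le r<2$, and let $\mu_j$ be non-atomic positive measures of mass at most $1$ on an interval. Suppose that $X(t,\xi)$ is continuous in $t$ on that interval for almost every $\xi$, and that
\[
\|X(t')-X(t)\|_2^2\le\sum_jc_j^2\,\mu_j([t,t'])^2\qquad(t<t').
\]
Then $\big\|\,\|X\|_{V^r}\big\|_2\lesssim_r\|c\|_{\ell^r}$.
\end{lemma}
\begin{proof}
By continuity and monotone convergence, we may restrict $t$ to a finite set $S$. For $r=1$, apply the triangle inequality to the increments between consecutive points of $S$.

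Let $r>1$, and arrange that $c_1\ge c_2\ge\dots\ge0$. Put $\nu_k=\sum_{2^k\le j<2^{k+1}}\mu_j$. If $t,t'$ lie in the closure of an interval $E$, then
\[
\|X(t')-X(t)\|_2\le\sum_{k\ge0}c_{2^k}\min\big(\nu_k(E),\nu_k(E)^{1/2}\big).
\]
Fix $\delta>0$ with $2\delta\le\min(1-\frac1r,\frac1r-\frac12)$. For each $m\ge0$, the measure $\sum_k2^{-k-\delta|k-m|}\nu_k$ has mass $O(1)$. So the convex hull of $S$ can be divided into at most $2^m$ intervals $E$ with $\nu_k(E)\lesssim2^{k-m+\delta|k-m|}$ for all $k$. Let $X_m(t)$ be the value of $X$ at the left endpoint of the interval containing $t$. Then $\|X(t)-X_m(t)\|_2\lesssim\eps_m$, where
\[
2^{m/r}\eps_m=\sum_k2^{-\delta|k-m|}2^{k/r}c_{2^k},\qquad\text{and hence}\qquad\sum_m2^m\eps_m^r\lesssim\|c\|_r^r .
\]
Thus $X=X_0+\sum_mY_m$ on $S$ for almost every $\xi$, where $Y_m=X_{m+1}-X_m$ and $X_0$ is constant in $t$.

The function $Y_m$ has $O(2^m)$ steps, which do not depend on $\xi$. Each of its values $Y_{m,i}$ has $L^2$ norm $O(\eps_m)$. Therefore $\tau_m=(2^{-m}\sum_i|Y_{m,i}|^2)^{1/2}$ satisfies $\|\tau_m\|_2\lesssim\eps_m$. Along any increasing sequence, the increments of $Y_m(\cdot,\xi)$ have $\ell^1$ norm $O(2^m\tau_m(\xi))$ and $\ell^2$ norm $O(2^{m/2}\tau_m(\xi))$. Apply the $J$-method description of $(\ell^1,\ell^2)_{2/r',r}=\ell^r$ (see \cite{BL}) with parameters $2^{m/2}$. It gives the pointwise bound
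\[
\|X\|_{V^r(S)}^r\lesssim\sum_m2^m\tau_m^r .
\]
Taking the norm in $L^{2/r}$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{dom} and \ref{range}}\label{domproof}
\subsection{Proof of Theorem \ref{dom}}
We may assume that $W$ is real and $\ell=\tilde\ell$. It suffices to find non-negative coefficients and to prove \eqref{domeq} up to a constant, since the coefficients can then be enlarged.

Take a partition of unity $1=\sum_T\zeta_T$ with $0\le\zeta_T\le1$ and $|\zeta_T'|\lesssim1/T$. Here $\zeta_1$ is supported in $[-2,2]$, and $\zeta_T$ is supported in $\{T/2\le|t|\le2T\}$ for $T\geq2$. Put
\[
W_T=\zeta_TW,\qquad\omega_T=T^{-\beta}\osc_{[-4T,4T]}W,\qquad y_T=\|F\|_{L^p(\supp\zeta_T)} .
\]
Then $|W|\le T^\beta\omega_T$ on $[-4T,4T]$, and $\sum_Ty_T^p\lesssim1$.

\subsubsection*{Separating the blocks}
For $T<32$, Tomas--Stein gives $\|\cR(W_Tf)\|_2\lesssim\omega_Ty_T$. For $T'\ge32$ and $T\ge8T'$, \eqref{k1} and H\"older's inequality give
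\[
|\lan\cR(W_Tf),\cR(W_{T'}f)\ran_{H^{-s}}|\lesssim T^{2\beta-s-\kappa}(T'/T)^{\beta-s+1/q}\,\omega_Ty_T\,\omega_{T'}y_{T'} .
\]
Use Schur's test for these pairs, and Cauchy--Schwarz when $T$ and $T'$ are comparable. We obtain
\begin{equation}\label{sep}
\|\cR(Wf)\|_{H^{-s}}^2\lesssim\sum_{T\ge32}\|\cR(W_Tf)\|_{H^{-s}}^2+\sum_T\omega_T^2y_T^2 .
\end{equation}

\subsubsection*{One block}
Fix $T\ge32$ with $W_T\not\equiv0$, and any $R\ge T^{1/2}$. By \eqref{k4},
\begin{equation}\label{low}
\|\cR(W_Tf)\|_-\lesssim\omega_T\,T^{\beta-\kappa}R^{\kappa-s}y_T .
\end{equation}
For the high frequencies we use the identity behind \cite[Lemma 2]{GL}. For bounded real $V$,
\[
\|\cR(Vf)\|_+^2=\operatorname{Re}\lan\cR(V^2f),\cR f\ran_+-\tfrac12B(V),\qquad
B(V)=\iint(V(t)-V(t'))^2\lan g(t),g(t')\ran_+\,dt\,dt' .
\]
Let $\mathcal V$ be the class of real functions with $|V|\le|W_T|$ and $|V(t)-V(t')|\le|W_T(t)-W_T(t')|$ for all $t,t'$. If $V\in\mathcal V$, then $V^2/(2\|W_T\|_\infty)\in\mathcal V$. The finite number $N=\sup_{\mathcal V}\|\cR(Vf)\|_+$ therefore satisfies
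\[
N^2\le2\|W_T\|_\infty\|\cR f\|_+N+\sup_{\mathcal V}|B(V)|.
\]
Consequently
\begin{equation}\label{high}
\|\cR(W_Tf)\|_+^2\lesssim\omega_T^2T^{2\beta}\|\cR f\|_+^2+\sup_{\mathcal V}|B(V)| .
\end{equation}

Split $B(V)$ over the squares $J\times J'$ with $J\sim J'$. For $|J|=L$, define
\[
c_{7J}^2=L^{2\beta-s-\kappa}\sum_{J'\sim J}\|F_L\|_{L^p(J)}\|F_L\|_{L^p(J')} .
\]
A square with $L\le T/32$ contributes only if $I=7J$ meets $\supp\zeta_T$. In that case $I\subset\Omega_T:=\{T/4\le|t|\le4T\}$. Subtract from $V$ one of its values on $J$, expand $(V(t)-V(t'))^2$, and apply \eqref{k3} to the three terms. The contribution is at most a constant times
\[
c_I^2\Big(\frac{\osc_IW_T}{L^{\beta-s}T^s}\Big)^2\lesssim c_I^2\Big(\frac{\osc_IW}{L^{\beta-s}T^s}\Big)^2+c_I^2\omega_T^2 .
\]
Here we used $\osc_IW_T\lesssim\osc_IW+LT^{\beta-1}\omega_T$ and $\beta\le s+1$.

On the other squares $|t-t'|\ge T/16$, and the integrand vanishes unless $t$ or $t'$ lies in $\supp\zeta_T$. By \eqref{k2} and $R^{-2s}\le T^{-s}$, their total contribution is at most a constant times
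\[
\omega_T^2\,T^{2\beta-s-\kappa}y_T\tilde y_T,\qquad\text{where}\quad\tilde y_T=T^{-1/q}\int(1+|t|/T)^{-a}F(t)\,dt .
\]
Combining these bounds with \eqref{sep}--\eqref{high} proves \eqref{domeq} up to a constant, with
\begin{gather}
c_{[-4T,4T]}^2=y_T^2+T^{2\beta-s-\kappa}y_T\tilde y_T+\sum_{I\in\cI_1,\ I\subset\Omega_T}c_I^2+z_T^2,\label{cT}\\
z_T=\inf_{R\ge T^{1/2}}\big(T^{\beta-\kappa}R^{\kappa-s}y_T+T^\beta\|\cR f\|_+\big).\notag
\end{gather}

\subsubsection*{Summing the coefficients}
Let $R_T=T^{(\kappa-\beta)/(\kappa-s)}$. The second condition in \eqref{N} says that $R_T\ge T^{1/2}$, and $\ell=\tilde\ell$ says that $R_T^{s+\ell}=T^\beta$. Put $b(R)=R^\ell\|1_{\{|z|\ge R\}}\widehat{\cR f}\|_2$. For any $\lambda\ge1$, the choice $R=\lambda R_T$ gives
\[
z_T\le\lambda^{\kappa-s}y_T+\lambda^{-s-\ell}b(\lambda R_T),\qquad\sum_Tb(\lambda R_T)^2\lesssim\|\cR f\|_{H^\ell}^2\le1 .
\]
The second bound holds because $\ell>0$ and $R_T$ grows geometrically. Thus $z_T\lesssim1$, and for $0<\tau\le1$
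\[
\#\{T:z_T>\tau\}\lesssim\lambda^{p(\kappa-s)}\tau^{-p}+\lambda^{-2(s+\ell)}\tau^{-2}.
\]
Taking $\lambda$ to be a small negative power of $\tau$ shows that $\|z\|_{\ell^r}\lesssim1$ for some $r\in[p,2)$.

Next, $c_{7J}\lesssim L^{(2\beta-s-\kappa)/2}\|F_L\|_{L^p(7J)}$. So $\|c\|_{\ell^p(\cI_1)}\lesssim1$ if $p>1$, by Lemma \ref{whitney}. The same holds if $p=1$ and $2\beta-s<\kappa$, by summing a geometric series. Also
\[
\tilde y_T\lesssim\sum_{T'}\min\big((T'/T)^{1/q},(T/T')^{a-1/q}\big)y_{T'} .
\]
Hence $\|\tilde y\|_{\ell^p}\lesssim1$ if $p>1$, and $\tilde y_T\lesssim1$ if $p=1$. In both of the cases just considered, the square roots of the first three terms in \eqref{cT} therefore have bounded $\ell^p$ norm. This proves \eqref{coef}.

Finally, let $p=1$ and $2\beta-s=\kappa$. Then $\sum_{\cI_1}c_I^2=\iint F(t)F(t')\,dt\,dt'\le1$ and $\sum_Ty_T\tilde y_T\lesssim1$. So $\|c\|_{\ell^2}\lesssim1$. \qed

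\subsection{The estimates in Theorem \ref{range}}
Define measures by
\[
d\mu_I=\frac{1_I(y)|y|^{\beta-1}\,dy}{|I|^{\beta-s}\sup_I|t|^s}.
\]
They have mass $O(1)$, because $\int_I|y|^{\beta-1}dy\lesssim|I|(\sup_I|t|)^{\beta-1}$ and $\beta\le s+1$. Let $\|w\|_\infty\le1$ and $\|f\|_{p,\ell}\le1$. Apply \eqref{parts} and Theorem \ref{dom} with $W'(y)=1_{[t,t']}(y)w(y)|y|^{\beta-1}$. This gives
\[
\|X_w(t')-X_w(t)\|_2^2\le\sum_Ic_I^2\,\mu_I([t,t'])^2\lesssim1 .
\]
For Schwartz $f$, take $w=\sgn$ and let $t'=-t\to\infty$ to obtain \eqref{HDR}. The variation bound follows from \eqref{coef} and Lemma \ref{chain}. The necessity of \eqref{N} is proved in Section \ref{knapp}. \qed

\section{Proof of Theorem \ref{pointwise} and Corollary \ref{coro}}\label{ptproof}
Normalize $\|f\|_{p,\ell}\le1$. Theorem \ref{dom} with $s=0$ provides coefficients with $[c]\lesssim1$ such that
\begin{equation}\label{dom0}
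\Big\|\int W'G\,dt\Big\|_2^2\le\sum_{I\in\cI}c_I^2|I|^{-2\beta}(\osc_IW)^2
\end{equation}
for all Lipschitz $W$ with compactly supported derivative. Let $\psi(t)=\max(1-|t|,0)$ and $v=u'\in[p,2]$. Define
\[
Z_L(y)=\int\partial_t\Big[\psi\Big(\frac{t-y}L\Big)\Big]G(t)\,dt,\qquad A_L=L^\beta\Big(\frac1L\int|Z_L(y)|^v\,dy\Big)^{1/v}.
\]
By \eqref{parts}, $Z_L=\psi(\cdot/L)*g-\psi(\cdot/L)\cR f$. Its Fourier transform in $y$ is $L\widehat\psi(L\eta)Df(\xi,\eta)$. Since $\widehat\psi\gtrsim1$ on $[-\frac12,\frac12]$, the Hausdorff--Young inequality gives
\begin{equation}\label{HY}
L^\beta\Big(\fint_{|\eta|\le1/(2L)}|Df(\xi,\eta)|^u\,d\eta\Big)^{1/u}\lesssim A_L(\xi).
\end{equation}
In particular, $M_{\beta,u}f\lesssim\sup_LA_L$.

\subsection{Parts 1 and 2, case $\beta<1$}
Fix $L$ and $y\in[0,L)$. For $k\in\Z$ put $\psi_k(t)=\psi(\frac{t-y}L-k)$ and $x_k=L^\beta\|Z_L(y+kL)\|_2$. Let $K(I)$ be the set of $k$ for which $\supp\psi_k$ meets $I$. It has $N_I\simeq1+|I|/L$ elements.

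Apply \eqref{dom0} to finite sums $\sum\pm\alpha_k\psi_k$ with $\alpha_k\geq0$, and average over the signs. We get
\[
\sum_k\alpha_k^2x_k^2\lesssim\sum_Ib_I^2\max_{k\in K(I)}\alpha_k^2,\qquad b_I=c_I(L/|I|)^\beta\min(1,|I|/L).
\]
Choose $\alpha_k^2=\lambda_k^{v-2}$, where $\lambda_k=\sup\{b_IN_I^{-1/2}:k\in K(I)\}$. Then $\sum_k\lambda_k^{v-2}x_k^2$ and $\sum_k\lambda_k^v$ are both $O(\sum_Ib_I^vN_I^{1-v/2})$. Since $x_k^v\le\lambda_k^v+\lambda_k^{v-2}x_k^2$, it follows that
\[
\sum_kx_k^v\lesssim\sum_Ic_I^v\min\Big(\frac{|I|}L,\frac L{|I|}\Big)^{\delta v},\qquad\delta=\min\Big(1-\beta,\ \beta-\frac12+\frac1u\Big)>0 .
\]
Average in $y$ and use Minkowski's inequality to obtain
\[
\|A_L\|_2\lesssim\sum_j2^{-\delta|j-\log_2L|}\Big(\sum_{2^j\le|I|<2^{j+1}}c_I^v\Big)^{1/v}.
\]
The last factor is square summable in $j$, since $v\ge p$ and each scale contains at most one interval of $\cI_2$. Therefore $\sum_L\|A_L\|_2^2\lesssim1$. So $\sup_LA_L$ is bounded in $L^2$, and $A_L\to0$ almost everywhere. Now apply \eqref{HY}.

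\subsection{Parts 1 and 2, case $\beta=1$}
By H\"older's inequality we may take $u=p'$ and $v=p$. We will show that every $G\in L^\infty(\R;L^2)$ satisfying \eqref{dom0} obeys
\begin{equation}\label{supA}
\big\|\sup_LA_L\big\|_2\lesssim[c].
\end{equation}
Let $X(t)=\int_0^tG$. Then $LZ_L(y)=2X(y)-X(y-L)-X(y+L)$, and Lemma \ref{chain} gives $\|\,\|X\|_{V^r}\|_2\lesssim[c]$. The region $|y|\le16L$ contributes $O(\|X\|_{V^r}^p)$ to $A_L^p$. We treat the rest in blocks $T\le|y|\le2T$ with $T\ge16L$.

For $H\le T/16$, consider the $2T/H$ intervals $K=[(j-1)H,(j+2)H]$ whose middle thirds tile $\{T\le|y|\le2T\}$. They lie in $\Omega_T=\{T/4\le|t|\le4T\}$. Let $X_K$ be $X$ minus the affine function of $t$ that agrees with it at the endpoints of $K$. Put
\[
V(T,H)=\Big(\sum_K\|X_K\|_{V^p(K)}^p\Big)^{1/p}.
\]
Second differences annihilate affine functions. Splitting the integral according to $y$ modulo $L$, we find that
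\begin{equation}\label{block}
\frac1L\int_{T\le|y|\le2T}|LZ_L(y)|^p\,dy\lesssim V(T,H)^p\qquad\text{for every }L\le H .
\end{equation}

\begin{lemma}\label{local}
We have $\|V(T,H)\|_2\lesssim\gamma_T+(H/T)^{1/2}\delta_T$, where $\|\gamma\|_{\ell^p}+\|\delta\|_{\ell^2}\lesssim[c]$.
\end{lemma}
\begin{proof}
Set
\[
\gamma_T^p=\sum_{I\in\cI_1}c_I^p\frac{|I\cap\Omega_T|}{|I|},\qquad\delta_T^2=\sum_{I\in\cI_2,\ I\cap\Omega_T\ne\emptyset}c_I^2\frac{T^2}{|I|^2}.
\]
These sequences have the stated summability. Let $\mathcal E(W)$ be the part of the sum in \eqref{dom0} taken over $\cI_1$. Define
\[
\lambda_K^2=\sup\Big\{\Big\|\int W'G\Big\|_2^2-2\mathcal E(W):\ W\text{ Lipschitz},\ |W|\le1_K\Big\}\ge0 .
\]
Take such functions $W_K$ for a family of intervals $K$ with disjoint interiors, and let $W=\sum\pm W_K$. A difference $W(t)-W(t')$ involves at most two of them, so $\mathcal E(W)\le2\sum_K\mathcal E(W_K)$. Apply \eqref{dom0} and average over the signs:
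\[
\sum_K\Big\|\int W_K'G\Big\|_2^2\le2\sum_K\mathcal E(W_K)+4\delta_T^2/T^2 .
\]
Three such families include all our intervals. Hence $\sum_K\lambda_K^2\lesssim\delta_T^2/T^2$.

For $E=[t,t']\subset K$ we have $X_K(t')-X_K(t)=\int W'G$, where $W'=1_E-\frac{|E|}{|K|}1_K$ and $|W|\le|E|1_K$. Therefore
\[
\|X_K(t')-X_K(t)\|_2^2\le\lambda_K^2|E|^2+2\sum_{I\in\cI_1}\frac{c_I^2}{|I|^2}\Big(|E\cap I|+\frac{|E||K\cap I|}{|K|}\Big)^2 .
\]
Apply Lemma \ref{chain} with exponent $p$, using the normalized Lebesgue measures on $K$ and on the sets $K\cap I$. It gives
\[
\big\|\,\|X_K\|_{V^p(K)}\big\|_2^p\lesssim(H\lambda_K)^p+\sum_{I\in\cI_1}c_I^p\frac{|K\cap I|}{|I|}.
\]
Sum in $K$, using the inequalities of Minkowski and H\"older. The result is $\|V(T,H)\|_2\lesssim(H/T)^{3/2-1/p}\delta_T+\gamma_T$, and $\frac32-\frac1p\ge\frac12$.
\end{proof}

Let $H_T$ be the largest $H\le T/16$ with $(H/T)^{1/2}\delta_T\le\gamma_T$. If there is none, set $H_T=0$ and $V(T,0)=0$. Apply \eqref{block} with $H=\max(L,H_T)$ to get
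\[
\sup_LA_L\lesssim\|X\|_{V^r}+\Big(\sum_TV(T,H_T)^p\Big)^{1/p}+\Big(\sum_L\Big[\sum_{T\ge16L,\ H_T<L}V(T,L)\Big]^2\Big)^{1/2}.
\]
The second term has $L^2$ norm $O(\|\gamma\|_{\ell^p})$. In the third, $\|V(T,L)\|_2\lesssim(L/T)^{1/2}\delta_T$, so its norm is $O(\|\delta\|_{\ell^2})$ by Young's inequality. This proves \eqref{supA}, and hence \eqref{max}.

We turn to convergence. Since $\|X\|_{V^r}\in L^2$, the functions $\Gamma_N=-2\pi i\int_{-N}^NG$ converge almost everywhere and in $L^2$ to some $\Gamma$. Let $G^N=1_{\{|t|>N\}}G$, and let $\pi_N$ be the nearest-point map from $\R$ onto $[-N,N]$. Then
\[
\int W'G^N=\int(W-W\circ\pi_N)'G .
\]
The oscillation of $W-W\circ\pi_N$ on an interval $I$ is at most $2\osc_IW$, and it vanishes if $I\subset[-N,N]$. So $G^N$ satisfies \eqref{dom0} with coefficients $2c_I1_{\{I\not\subset[-N,N]\}}$. By \eqref{supA}, the corresponding functions $A_L^N$ satisfy $\|\sup_LA_L^N\|_2\to0$ as $N\to\infty$.

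Replacing $G$ by $G^N$ in the derivation of \eqref{HY} replaces $Df$ by
\[
Df+2\pi i\eta\int_{-N}^NG(t)e(-\eta t)\,dt .
\]
The last integral is continuous in $\eta$. Thus, almost everywhere,
\[
\limsup_{\rho\to0}\frac1\rho\Big(\fint_{-\rho}^\rho|Df-\eta\Gamma|^u\,d\eta\Big)^{1/u}\lesssim|\Gamma-\Gamma_N|+\sup_LA_L^N .
\]
The right side tends to zero in $L^2$, which proves part 2.

\subsection{Part 3}
Let $\chi_0$ now be the cutoff on $\R$. Let $\tilde P_\eps f$ be the integral of $Df$ against $(1-\chi_0(\eta/\eps))|\eta|^{-1-\beta}$. The kernel of $P_\eps-\tilde P_\eps$ is even, is supported in $|\eta|\le2\eps$, and is $O(\eps^{-1-\beta})$. So $|P_\eps f-\tilde P_\eps f|\lesssim M_{\beta,2}f$, and this difference tends to zero almost everywhere by part 2.

Let $K$ be the Fourier transform of $(1-\chi_0(\eta))|\eta|^{-1-\beta}$. It is a multiple of $|t|^\beta$ plus a smooth even function, and it decays rapidly at infinity together with its derivatives. Hence $K'(t)=\sgn(t)|t|^{\beta-1}k(|t|)$, where $k'\in L^1(0,\infty)$ and $k(\infty)=0$. Put $Y(t)=X_{\sgn}(t)-X_{\sgn}(-t)$. For almost every $\xi$ and all $\eps$, Parseval's identity and two integrations by parts give
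\[
\tilde P_\eps f=\eps^{-\beta}\Big(\int K(\eps t)g(t)\,dt-K(0)\cR f\Big)=\eps^{1-\beta}\int K'(\eps t)G(t)\,dt=-\int_0^\infty k'(t)Y(t/\eps)\,dt .
\]
By Theorem \ref{range}, $\|\sup_t|Y(t)|\|_2\lesssim1$ and $\lim_{t\to\infty}Y(t)$ exists almost everywhere. The maximal bound follows, and dominated convergence gives the limit. \qed

\subsection{Proof of Corollary \ref{coro}}
Theorem \ref{pointwise} applies with $\beta=1$. The assertion for $p=1$ is its second part with $u=\infty$. For the other assertion, the functions
\[
Q_k(\xi)=\sup_{\rho\le1/k}\rho^{-2}\fint_{-\rho}^\rho|Df(\xi,\eta)-\eta\Gamma(\xi)|^2\,d\eta,\qquad k\ge2,
\]
are integrable and decrease to zero almost everywhere. Also $\cR f\in H^1$, and every $H^1$ function is differentiable in the $L^2$ sense almost everywhere \cite{CZ}.

Almost every $\xi_0$ is such a point of differentiability, an $L^2$ Lebesgue point of $\Gamma$, and a Lebesgue point of every $Q_k$, with $Q_k(\xi_0)\to0$. At such a point, the mean square of
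\[
\phi(\xi)\widehat f(\xi,h(\xi)+\eta)-\cR f(\xi_0)-\nabla\cR f(\xi_0)\cdot(\xi-\xi_0)-\eta\Gamma(\xi_0)
\]
over $|\xi-\xi_0|,|\eta|<\rho$ is $o(\rho^2)$. This kind of differentiability is preserved by smooth changes of variables, and by division by $\phi$ where $\phi\ne0$. \qed

\section{Counterexamples}\label{examples}
Here we prove Theorem \ref{sharp} and the necessity of \eqref{N}. Frequencies are written $(\xi,\tau)$. Fix $\xi_0$ with $\phi(\xi_0)\ne0$, and let $\vartheta\in C_c^\infty(-1,1)$.

\subsection{Shifted Knapp examples}\label{knapp}
These are the examples of \cite{GS}, adapted to real $\beta$. Take a nonzero $\theta\in C_c^\infty(\R^d)$. For $\delta$ small and $T\delta^2$ large, let
\[
\widehat f(\xi,\tau)=\theta\Big(\frac{\xi-\xi_0}\delta\Big)\,\vartheta\Big(\frac{\tau-h(\xi)}{\delta^2}\Big)\,e\big(T\nabla h(\xi_0)\cdot\xi-T\tau\big).
\]
Parabolic rescaling gives $\|f\|_p\lesssim\delta^{(d+2)/q}=\delta^{d/2-\kappa}$. We have
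\[
\phi(\xi)\widehat f(\xi,h(\xi)+\eta)=\Theta(\xi)\vartheta(\eta/\delta^2)e(-T\eta),
\]
where $\|\Theta\|_2\simeq\delta^{d/2}$ and each derivative of $\Theta$ costs a factor $O(T\delta)$. Thus $\|\Theta\|_{H^\ell}\lesssim\delta^{d/2}(T\delta)^\ell$, and $\|\Theta\|_{H^{-s}}\ge\|\Theta\|_2^2/\|\Theta\|_{H^s}\gtrsim\delta^{d/2}(T\delta)^{-s}$. Moreover,
\[
\cR(|t|^\beta f)=\Theta\int|T+\delta^{-2}y|^\beta\check\vartheta(y)\,dy=\Theta\,T^\beta\Big(\vartheta(0)+\frac{i\beta\vartheta'(0)}{2\pi T\delta^2}+O\big((T\delta^2)^{-2}\big)\Big).
\]

If $\vartheta(0)=0\ne\vartheta'(0)$, then \eqref{HDR} forces $(T\delta)^{-s}T^{\beta-1}\delta^{-2}\lesssim\delta^{-\kappa}$. Letting $T\to\infty$ gives $\beta\le s+1$. Taking $T=C\delta^{-2}$ and $\delta\to0$ gives $2\beta-s\le\kappa$.

Now let $\vartheta(0)=1$ and $\delta=\lambda R_T/T$, with $R_T=T^{(\kappa-\beta)/(\kappa-s)}$ as before. Then $T\delta^2\ge\lambda^2$, and $\delta\to0$ as $T\to\infty$. For large $\lambda$, \eqref{HDR} forces
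\[
1\lesssim\lambda^{s-\kappa}+\lambda^{s+\ell}R_T^{\ell-\tilde\ell}.
\]
Letting $T\to\infty$ and then $\lambda\to\infty$ shows that $\ell\ge\tilde\ell$.

In these two cases $M_{\beta,1}f\gtrsim\delta^{-2\beta}|\Theta|$ and $M_{\beta,1}f\gtrsim T^\beta|\Theta|$, as one sees by taking $\rho=\delta^2$ and $\rho=1/T$ respectively. So \eqref{max} forces the last two conditions of \eqref{N} with $s=0$.

\subsection{Examples with thin support}\label{thin}
Let $\vartheta(0)=1$, and let $\theta$ be a smooth bump supported near $\xi_0$ with $\theta(\xi_0)=1$.

First take $\widehat f=\theta(\xi)\vartheta((\tau-h(\xi_0)-\frac14)/\eps)$. Then $\cR f=0$, $\|f\|_p\simeq\eps^{1/q}$, and $\|M_{\beta,u}f\|_2\gtrsim\eps^{1/u}$. Hence \eqref{max} requires $u\le q$.

Next choose $\xi_0$ with $\nabla h(\xi_0)\ne0$, and a smooth cutoff $\theta_1$ equal to $1$ near $h(\supp\theta)$. For $L$ large and $\eps\ll1/L$, take
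\[
\widehat f=\theta(\xi)\theta_1(\tau)\sum_{k\in\Z}\vartheta\big((\tau-k/L)/\eps\big).
\]
Expanding the sum in a Fourier series shows that $\|f\|_p\lesssim(\eps L)^{1/q}$. The trace is supported on a set of measure $O(\eps L)$, and $\|\cR f\|_{H^\ell}\lesssim_L\eps^{1/2-\ell}$. Off that set, $M_{\beta,q}f\gtrsim L^\beta(\eps L)^{1/q}|\phi\theta|$. If $\ell<\frac12-\frac1q$, letting $\eps\to0$ and then $L\to\infty$ contradicts \eqref{max} with $u=q$. This completes part 1 of Theorem \ref{sharp}.

For part 2, assume by symmetry that the Hessian is positive definite. Let $\tau=l(\xi)$ be the tangent plane at $\xi_0$, and take $\widehat f=\theta(\xi)\vartheta(2+(\tau-l(\xi))/\eps)$. Then $\cR f=0$ and $\|f\|_1\simeq1$. Near $\xi_0$ we have $M_{\beta,\infty}f\gtrsim(\eps+|\xi-\xi_0|^2)^{-\beta}$. Since $4\beta=d$, the $L^2$ norm of this function is unbounded as $\eps\to0$.

Finally, classical total differentiability can fail in every dimension. Let $\Sigma_0$ be the graph over $\supp\phi$. It is a compact null set, so some translate of $4^{-k}\Z^n$ avoids it. Periodize a narrow product of tent functions over that translate. This gives $p_k\ge0$ that equals $1$ on the translate, vanishes on $\Sigma_0$, and has Fourier coefficients of $\ell^1$ norm $1$. Let $\Psi\in C_c^\infty(\R^n)$ equal $1$ near $\Sigma_0$, and put $\widehat f=\Psi\sum_{k\geq1}2^{-k}p_k$. Then $f\in L^1$ and $\cR f=0$. For large $k$, every point of $\Sigma_0$ is within $O(4^{-k})$ of a point where $\widehat f\ge2^{-k}$.

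\subsection{Nowhere differentiability on the paraboloid}
The example for part 3 uses the refocusing of a chirped comb, a form of the Talbot effect. Let $\theta,\chi\in C_c^\infty(\R)$ take values in $[0,1]$, with $\theta=1$ on $[-n,n]$. Let $\chi$ be supported in an interval of length less than $1$, and equal to $1$ on either $[0,\frac12]$ or $[\frac12,1]$. For a positive integer $N$, put
\begin{gather*}
\Phi_-(y,x)=\theta(y)\chi(x)\,e\big(\tfrac N2(x-y)^2\big),\qquad
\Phi_+(y,x)=\theta(y)\chi(x)\,e\big(\tfrac N2(x+y)^2-x^2\big),\\
m_\pm(y)=\sum_{j\in\Z}\Phi_\pm(y,Ny-j).
\end{gather*}
If $x=Ny-j$, then $N^2y^2=j^2+2Nxy-x^2$. Hence $m_+(y)=e(N^2y^2)m_-(y)$. Also $|m_\pm|\le1$.

Each $\Phi_\pm$ is a fixed test function times $\Psi(x\pm y)$, where $\Psi$ is a fixed cutoff times $e(Ny^2/2)$. We have $\|\widehat\Psi\|_1\lesssim\|\Psi\|_2^{1/2}\|\Psi'\|_2^{1/2}\lesssim N^{1/2}$. By Poisson summation,
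\[
\|\check m_\pm\|_1\le\sum_{k\in\Z}\int|\widehat{\Phi_\pm}(z,k)|\,dz\lesssim\|\widehat\Psi\|_1\lesssim N^{1/2}.
\]
Allow either choice of $\chi$ in each coordinate, and define
\[
\widehat{f_N}(\xi,\tau)=\theta(\tau)\Big(\prod_{i=1}^dm_-(\xi_i)-e(-N^2\tau)\prod_{i=1}^dm_+(\xi_i)\Big).
\]
This function vanishes on the paraboloid. From $\|f_N\|_1\lesssim N^{d/2}$ and $\|f_N\|_2\lesssim1$ we get $\|f_N\|_p\lesssim N^a$. For $\xi\in[-1,1]^d$ and $|\eta|\le1$,
\[
\widehat{f_N}(\xi,|\xi|^2+\eta)=\big(1-e(-N^2\eta)\big)\prod_im_-(\xi_i).
\]
For each $N$ and each such $\xi$, at least one of the $2^d$ choices of cutoffs gives $|\prod_im_-(\xi_i)|=1$.

To combine the choices, enumerate the resulting functions as $f_{N,1},\dots,f_{N,2^d}$ and set
\[
\widehat{\varphi_N}(\xi,\tau)=\sum_{j=1}^{2^d}e(-2jN^2\tau)\widehat{f_{N,j}}(\xi,\tau).
\]
Then $\|\varphi_N\|_p\lesssim N^a$. For $\xi\in[-1,1]^d$ and $|\eta|\le1$, the function $\widehat{\varphi_N}(\xi,|\xi|^2+\eta)$ is a trigonometric polynomial in $N^2\eta$ with a coefficient of modulus $1$. Consequently
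\[
\fint_{|\eta|\le N^{-2}}|\widehat{\varphi_N}(\xi,|\xi|^2+\eta)|\,d\eta\ge1,\qquad|\widehat{\varphi_N}(\xi,|\xi|^2+\eta)|\lesssim\min(1,N^2|\eta|).
\]
Let $f=\sum_{k\geq1}2^{-k}N_k^{-a}\varphi_{N_k}$. Then $f\in L^p$, and $\widehat f$ is continuous and vanishes on the paraboloid. With $\rho_k=N_k^{-2}$,
\[
\fint_{-\rho_k}^{\rho_k}|\widehat f(\xi,|\xi|^2+\eta)|\,d\eta\ge2^{-k}N_k^{-a}-CN_{k-1}^2N_k^{-2}-CN_{k+1}^{-a}.
\]
The hypothesis of part 3 says that $0<a<2\beta\le2$. If $N_k$ increases rapidly enough, the right side is at least $2^{-k-1}N_k^{-a}$, and $2^{-k}N_k^{2\beta-a}\to\infty$. This finishes the proof of Theorem \ref{sharp}. \qed

\end{document}
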